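# The M-scheme for degenerate diffusion converges without a hypothesis on its iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smeets, Mitra, Pop and Sonner proved that the M-scheme, a regularised Newton method, converges for porous medium and biofilm equations under two hypotheses. One bounds all the iterates in $L^\infty$; the other bounds the increments of the time-discrete solution. We remove the first hypothesis, in every dimension and without enlarging the stabilisation parameter, and improve the convergence of the density from $L^1$ to $L^\infty$. We determine the optimal worst-case $L^2$ rate for power-type degeneracy. We prove the second hypothesis for Hölder initial data, and show that a simple doubling rule makes it unnecessary for bounded data.

## 1. Setting and known results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. The paper [1] studies

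$$\partial_tu=\Delta\Phi(u)+f(v)u\quad\text{in }Q=\Omega\times(0,T],$$

with homogeneous Dirichlet data, coupled to a parabolic or ordinary differential equation for $v$. Here $|f|\le f_M$, and $\Phi$ is defined on $[0,b)$ with $b\in\{1,\infty\}$. Its derivative is locally Lipschitz and positive on $(0,b)$, but may vanish at $0$. The initial datum satisfies $u_0\ge0$ and $\|u_0\|_\infty<b$. With $\tau=T/N$, the time discretisation is

$$u_n-u_{n-1}=\tau\Delta w_n+\tau f(v_{n-1})u_n,\qquad w_n=\Phi(u_n)\in H^1_0(\Omega).\tag{1}$$

Under the standing assumptions (P1)–(P4) of [1], there are $\tau_0\in(0,1]$ with $\tau_0f_M<1$ and $\breve u\in(0,b)$ such that $0\le u_n\le\breve u$ for all $n\le N$ and $\tau\le\tau_0$ [1, Theorem 3.1]. So $\Phi$ may be continued affinely beyond $\breve u$ without changing $u_n$, which makes $\Phi'$ bounded and globally Lipschitz. This is done in [1] when $b=1$.

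Each time step therefore has the form

$$hu-\tau\Delta w=g,\qquad w=\Phi(u)\in H^1_0(\Omega),\tag{2}$$

with $h=1-\tau f(v_{n-1})$ and $g=u_{n-1}$. For (2) we assume only that:

- $\Phi$ is a strictly increasing $C^1$ map of $[0,\infty)$ onto itself;
- $g,h\in L^\infty(\Omega)$ and $\operatorname{ess\,inf}h>0$;
- $u$ is a bounded nonnegative solution.

Given $\varepsilon>0$ and $0\le u^0\in L^\infty(\Omega)$, the **M-scheme** determines $w^i\in H^1_0(\Omega)$ and $u^i$ from

$$\begin{gathered}
h\tilde u^i-\tau\Delta w^i=g,\qquad w^i=\Phi(u^{i-1})+L_i(\tilde u^i-u^{i-1}),\\
u^i=\max\{\tilde u^i,0\},\qquad L_i=\max\{\Phi'(u^{i-1})+\varepsilon,\,2\varepsilon\}.
\end{gathered}\tag{3}$$

In [1], $\varepsilon=M\tau^\gamma$ and $u^0=u_{n-1}$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\|e\|_h^2=\int_\Omega he^2$.

**Known theorem** ([1, Theorem 4.5]). *Let $\Phi'$ have Lipschitz constant $K$, let $M>K\Lambda$, and assume*

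$$\|u_n-u_{n-1}\|_\infty\le\Lambda\tau^\gamma,\tag{A}$$

$$\|u^i-u_n\|_\infty\le\Lambda\tau^\gamma\quad\text{for all }i.\tag{B}$$

*Then $u^i\to u_n$ in $L^1$ and $w^i\to w_n$ in $H^1_0$. If $\inf\Phi'>\varepsilon$, put $\ell=\inf\Phi'+\varepsilon$. Then the error $(e,z)=(u^i-u_n,w^i-w_n)$ contracts by the factor $2\varepsilon/\ell$ in the norm $(\|e\|_h^2+\frac{2\tau}{\ell}\|\nabla z\|^2)^{1/2}$.*

In [1], (B) is derived from (A) only when $\inf\Phi'>3\varepsilon$. This excludes the porous medium and biofilm equations, for which both (A) and (B) are left as expectations.

Mitra and Pop [2], who introduced the M-scheme, proved a bound of type (B) for an unsplit formulation that does not cover slow diffusion without regularisation. The later double-splitting M-scheme of Javed, Mitra and Pop [3, Theorem 3.3] again assumes an $L^\infty$ bound on the iterates. Convergence without such a bound is known for the L-scheme, in which $L_i$ is a large constant [1, 3, 4, 5]. For (3) with $\Phi'(0)=0$, I know of no earlier result that removes (B) at this size of $\varepsilon$ or gives a rate.

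## 2. Results

For $\delta>0$ put

$$U=\max\{\|u\|_\infty+2\delta,\ \Phi^{-1}(\|w\|_\infty+4\varepsilon\delta)\},$$

and consider the following condition on $\Phi$:

$$|\Phi(t)-\Phi(s)-\Phi'(s)(t-s)|\le\varepsilon|t-s|\quad\text{for }0\le s\le U,\ t\ge0,\ |t-s|\le2\delta.\tag{H}$$

It holds if $\Phi'$ is $K$-Lipschitz and $\varepsilon\ge K\delta$. It also admits non-Lipschitz derivatives, such as that of $s^m$ with $1<m<2$.

**Theorem 1.** *Assume (H) and $\|u^0-u\|_\infty\le\delta$. Then $0\le u^i\le U$ for all $i$, and*

$$\sum_{i=1}^\infty|w^i(x)-w(x)|^2\le12\,\varepsilon^2\delta^2\quad\text{for a.e. }x\in\Omega.\tag{4}$$

*Moreover, $u^i\to u$ in $L^\infty$ and $w^i\to w$ in $L^\infty\cap H^1_0$.*

**Corollary 2.** *All conclusions of the known theorem hold without hypothesis (B), and both sequences converge in $L^\infty$.*

This cannot be obtained by verifying (B). Section 5 gives an example in which (A) holds but (B) fails for every sufficiently large $M$.

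**Theorem 3 (optimal rate).** *Let $m>1$.*

*(a) In Theorem 1, suppose also that $\Phi'(0)=0$ and $\Phi(t)-\Phi(s)\ge c_0(t-s)^m$ for $0\le s\le t\le U$, where $c_0>0$. Put $\bar L=2\varepsilon+\max_{[0,U]}\Phi'$. Then, for all $k\ge1$,*

$$\max\left\{\frac{\|u^k-u\|_h^2+\frac\tau\varepsilon\|\nabla(w^k-w)\|^2}{\int_\Omega h},\ \frac{\|w^k-w\|_\infty^2}{2\varepsilon\bar L}\right\}\le C_m\Big(\frac{\varepsilon}{c_0k}\Big)^{\frac2{m-1}}.$$

*(b) Let $\Phi(s)=s^m$ and $h=1$. For every $\Omega,\tau,\varepsilon$ and $k\ge1$ there is a datum $g\ge0$ such that Theorem 1 applies with $u^0=g$, and*

$$\frac{\|u^k-u\|^2}{|\Omega|}\ge c_m\Big(\frac\varepsilon k\Big)^{\frac2{m-1}}.$$

*The positive constants $C_m$ and $c_m$ depend only on $m$.*

**Theorem 4 (proof of (A)).** *Consider (1) under (P1)–(P4), with $\Phi$ continued affinely beyond $\breve u$. Suppose that $c_1s^{m-1}\le\Phi'(s)\le c_2s^{m-1}$ near $0$, where $m\ge2$ and $c_1>0$. Suppose that $u_0$ is Hölder continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Then there are $\gamma_0\in(0,1)$ and $\Lambda$ such that*

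$$\|u_n-u_{n-1}\|_\infty\le\Lambda\tau^{\gamma_0}\quad\text{for all }\tau\le\tau_0,\ 1\le n\le N.$$

*Hence Theorems 1 and 3(a) apply at every time step whenever $M\tau^\gamma\ge K\Lambda\tau^{\gamma_0}$. If $\gamma<\gamma_0$, this holds for every $M>0$ once $\tau$ is small.*

Theorem 4 covers $\Phi(s)=s^m$ for $m\ge2$ and the biofilm law $\Phi'(s)=s^{m-1}(1-s)^{-\beta}$, with either type of coupling to $v$.

**Theorem 5 (arbitrary bounded data).** *Let $\Phi'$ be $K$-Lipschitz, with $K>0$. Start (3) from any bounded $u^0\ge0$ and any $\varepsilon=\varepsilon_0>0$. After each step, test whether*

$$\|w^i-\Phi(u^i)\|_\infty\le2\varepsilon^2/K.\tag{5}$$

*If the test fails, double $\varepsilon$ and restart from $u^0$. Then there are finitely many restarts, and the final parameter satisfies $\varepsilon\le\max\{\varepsilon_0,8K\|u^0-u\|_\infty\}$. In the final run, $u^i\to u$ in $L^\infty$ and $w^i\to w$ in $L^\infty\cap H^1_0$.*

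The maximum principle applied to one step of (3) allows the error to double, and this is what obstructs the argument in [1]. We apply it instead to the sum of the squared errors of all steps. The source terms then telescope pointwise.

## 3. Two lemmas

Assume (H). Measure $u$ in units of $\delta$ and $w$ in units of $\varepsilon\delta$. This replaces $\Phi(s)$ by $\Phi(\delta s)/(\varepsilon\delta)$ and $\tau$ by $\varepsilon\tau$. **In Sections 3 and 4 we therefore take $\varepsilon=\delta=1$.**

Put $e_i=u^i-u$, $\tilde e_i=\tilde u^i-u$ and $z_i=w^i-w$. At a fixed point $x$, and for real $e\ge-u(x)$, define

$$\phi(e)=\Phi(u+e)-\Phi(u),\qquad a(e)=\frac{\phi(e)}e\ge0,\qquad L(e)=\max\{\Phi'(u+e)+1,2\}.$$

Difference quotients with coinciding endpoints are read as derivatives. Then $L_i=L(e_{i-1})$, and

$$h\tilde e_i=\tau\Delta z_i,\qquad \tilde e_i=e_{i-1}+\frac{z_i-\phi(e_{i-1})}{L_i},\qquad e_i=\max\{\tilde e_i,-u\}.\tag{6}$$

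In particular, $e_i$ lies between $0$ and $\tilde e_i$.

If $F,L\in L^\infty$ and $L\ge2$, the equation $\frac hL(z-F)=\tau\Delta z$ has a unique solution in $H^1_0$. Testing with $(\pm z-\|F\|_\infty)_+$ gives $\|z\|_\infty\le\|F\|_\infty$. Taking $F=F_i:=\phi(e_{i-1})-L_ie_{i-1}$ shows that every iterate exists and is bounded.

For a second run of the scheme, marked by primes, the same estimate gives

$$\|z_i-z_i'\|_\infty\le\|F_i-F_i'+(L_i-L_i')\tilde e_i'\|_\infty.$$

Since $\Phi$ and $\Phi'$ are locally uniformly continuous, each $(z_i,e_i)$ depends continuously on $e_0$ in $L^\infty$.

The first lemma is a form of the classical inequality $\Delta(z^2)\ge2z\Delta z$.

**Lemma 6.** *Let $S=\sum_{i=1}^k\omega_iz_i^2$ with constants $\omega_i\ge0$, and let $c\ge0$. If $\sum_i\omega_iz_i\tilde e_i\ge0$ a.e. on $\{S>c\}$, then $S\le c$ a.e.*

*Proof.* Let $\chi=(S-c)_+\in H^1_0\cap L^\infty$. Test the first equation of (6) with $2\omega_iz_i\chi$ and sum:

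$$\tau\|\nabla\chi\|^2+2\tau\int\chi\sum_i\omega_i|\nabla z_i|^2+2\int h\chi\sum_i\omega_iz_i\tilde e_i=0.$$

All three terms are nonnegative, so $\chi=0$. ∎

The second lemma concerns real numbers only. For $0<B\le4$ put

$$I_B=\{e\ge-u:\ |e|\le2\ \text{ or }\ |\phi(e)|\le B\}.$$

This is an interval containing $0$, and $u+e\le U$ on it. Since $L(e)-2=(\Phi'(u+e)-1)_+$, condition (H) and monotonicity give

$$L(e)-2\le\frac{\phi(e')-\phi(e)}{e'-e}\le L(e)\qquad\text{for }e\in I_4,\ e'\ge-u,\ |e'-e|\le2.\tag{7}$$

**Lemma 7.** *Let $e\in I_4$, and write $\phi,a,L$ for their values at $e$. For $z\in\mathbb R$ put $\tilde e=e+(z-\phi)/L$ and $e^+=\max\{\tilde e,-u\}$.*

*(i) If $|e|\le2$, then $0\le L-a\le2$. If $|e|>2$, then $|\phi|\ge2(L-2)$ and $a\le2\le L\le4$.*

*(ii) If $e_0\ge-u$ and $|e_0|\le2$, then $L\le3L(e_0)$.*

*(iii) If $e\in I_B$ and $|z|\le B\le4$, then $e^+\in I_B$.*

*(iv) If $|z|\le7/2$, then*

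$$2z\tilde e\ge2\tilde e^2-2e^2+\frac{z^2}L+\frac18\min\{a,1\}\,e^2.\tag{8}$$

*Proof.* (i) For $|e|\le2$, use (7) with $e'=0$. For $|e|>2$, use it with $e'=e-2\operatorname{sgn}e$ to get

$$4\ge|\phi|\ge|\phi(e)-\phi(e')|\ge2(L-2).$$

Also $a=|\phi|/|e|\le2$.

(ii) If $|e|>2$, then $L\le4\le2L(e_0)$. Otherwise, four applications of (7) give

$$L(e)\le a(e)+2\le L(0)+2\le a(e_0)+4\le L(e_0)+4\le3L(e_0).$$

(iii) Suppose $e^+\notin I_B$. Then $|\tilde e|\ge|e^+|>2$, and these two numbers have the same sign $s$. We have $\tilde e=(1-a/L)e+z/L$, where $1-a/L\ge0$ and $|z/L|\le2$. Hence $e$ also has sign $s$. Since $I_B$ is an interval containing $0$ and $e$,

$$0<|e^+|-|e|\le|\tilde e|-|e|=\frac{sz-|\phi|}L\le2.$$

Now (7) gives $|\phi(e^+)|\le|\phi|+L(|e^+|-|e|)\le sz\le B$, a contradiction.

(iv) Put $q=L-2\ge0$ and $y=e-\phi/L=(1-a/L)e$. Squaring $y=\tilde e-z/L$ gives

$$2z\tilde e=L\tilde e^2-Ly^2+z^2/L.\tag{9}$$

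So it suffices to show that $R:=q\tilde e^2+2e^2-Ly^2$ is at least $\frac18\min\{a,1\}e^2$.

If $|e|\le2$, then (i) gives $Ly^2=(L-a)(1-a/L)e^2\le2(1-a/L)e^2$. Therefore

$$R\ge\frac{2a}Le^2\ge\frac{2a}{a+2}e^2\ge\frac23\min\{a,1\}e^2.$$

If $|e|>2$, substitute $\tilde e=y+z/L$ and $e=y+\phi/L$. The terms in $y^2$ cancel, leaving

$$R=\frac{2y(qz+2\phi)}L+\frac{qz^2+2\phi^2}{L^2}.$$

By (i), $y\phi\ge0$ and $|qz|\le\frac74|\phi|$. Hence

$$R\ge\frac{y\phi}{2L}+\frac{\phi^2}{2L^2}=\frac{ae^2}{2L}\ge\frac{ae^2}8.\qquad∎$$

## 4. Convergence and rates

### 4.1 Proof of (4)

Let $\|e_0\|_\infty\le1$. By Lemma 7(i),

$$\rho:=\|(L_1-a(e_0))e_0\|_\infty\le2.$$

Fix $k$ and put $S_k=\sum_{i=1}^kz_i^2$. We claim that

$$\|S_k\|_\infty\le\tfrac{49}4\quad\Longrightarrow\quad\|S_k\|_\infty\le3\rho^2\le12.\tag{10}$$

Assume the left side. Then $|z_i|\le7/2$ for $i\le k$, so $e_0,\dots,e_k\in I_4$ a.e. by Lemma 7(iii). Identity (9) for the first step and inequality (8) for the later steps give

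$$2z_1\tilde e_1\ge2e_1^2+\frac{z_1^2-\rho^2}{L_1},\qquad 2z_i\tilde e_i\ge2e_i^2-2e_{i-1}^2+\frac{z_i^2}{L_i}\quad(2\le i\le k).$$

Add these and use $L_i\le3L_1$ from Lemma 7(ii):

$$2\sum_{i=1}^kz_i\tilde e_i\ge\frac{S_k-3\rho^2}{3L_1}.$$

Lemma 6 with $c=3\rho^2$ proves (10).

Now start the scheme from $u+se_0\ge0$, where $s\in[0,1]$. The resulting number $\|S_k\|_\infty$ is continuous in $s$ and vanishes at $s=0$. By (10) it never lies in $(12,49/4]$. It is therefore at most $12$ at $s=1$. Applying (10) once more and letting $k\to\infty$, we obtain

$$\sum_{i\ge1}z_i^2\le3\rho^2\le12\quad\text{a.e.}\tag{11}$$

This is (4). Lemma 7(iii) then gives $e_i\in I_4$, and so $u^i\le U$, for all $i$.

### 4.2 Convergence

Call a pair $(\theta,\eta)\in(0,1]\times(0,\infty)$ *admissible* if

$$\Phi(t)-\Phi(s)\ge\theta(t-s)\quad\text{whenever }s,t\in[0,U]\text{ and }t-s\ge\eta.$$

By compactness and strict monotonicity, every $\eta>0$ belongs to an admissible pair. In view of (11), the next proposition completes the proof of Theorem 1.

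**Proposition 8.** *Suppose $e_0\in I_4$ a.e. and $\|z_i\|_\infty\le7/2$ for all $i\ge1$. Let $(\theta_i,\eta_i)$ be admissible, put $\bar L=2+\max_{[0,U]}\Phi'$, and define*

$$\kappa_i=1-\theta_i/16,\qquad Y_0=\|e_0\|_\infty^2,\qquad Y_i=\kappa_iY_{i-1}+(1-\kappa_i)\eta_i^2.$$

*Then*

$$\|z_k\|_\infty^2\le2\bar LY_k,\qquad\|e_k\|_h^2+\tau\|\nabla z_k\|^2\le Y_k\int h.\tag{12}$$

*Moreover, $z_k\to0$ in $L^\infty\cap H^1_0$ and $e_k\to0$ in $L^\infty$.*

*Proof.* By Lemma 7(iii), all $e_i$ lie in $I_4$, so $L_i\le\bar L$. Admissibility gives $\min\{a(e),1\}e^2\ge\theta_i(e^2-\eta_i^2)$ on $I_4$. Thus (8) yields

$$2z_i\tilde e_i\ge2\tilde e_i^2-2\kappa_ie_{i-1}^2-2(1-\kappa_i)\eta_i^2+z_i^2/\bar L.\tag{13}$$

The right side is at least $2(e_i^2-Y_i)-2\kappa_i(e_{i-1}^2-Y_{i-1})+z_i^2/\bar L$. Multiply by $\omega_i=\prod_{j=i+1}^k\kappa_j$ and sum. With $S=\sum_{i=1}^k\omega_iz_i^2$, and since $e_0^2\le Y_0$, we get

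$$2\sum_{i=1}^k\omega_iz_i\tilde e_i\ge2(e_k^2-Y_k)+S/\bar L.$$

Lemma 6 gives $z_k^2\le S\le2\bar LY_k$. Multiplying the same inequality by $h$, integrating, and using $\int hz_i\tilde e_i=-\tau\|\nabla z_i\|^2$ gives the second bound in (12).

For a constant admissible pair $(\theta,\eta)$ we have $Y_k\to\eta^2$. Since $\eta$ is arbitrary, $z_k\to0$ in $L^\infty\cap H^1_0$.

Finally, insert $2z_i\tilde e_i\le\frac\theta{16}\tilde e_i^2+\frac{16}\theta z_i^2$ into (13):

$$\Big(2-\frac\theta{16}\Big)\|e_i\|_\infty^2\le\Big(2-\frac\theta8\Big)\|e_{i-1}\|_\infty^2+\frac\theta8\eta^2+\frac{16}\theta\|z_i\|_\infty^2.$$

As $\|e_i\|_\infty\le U$, this implies $\limsup_i\|e_i\|_\infty^2\le2\eta^2$. Let $\eta\to0$. ∎

### 4.3 Proof of Theorem 3(a)

Put $\nu=2/(m-1)$ and $\sigma=(\varepsilon/c_0)^{1/(m-1)}$. The quantity $\sigma$ scales like $u$, so we may keep the normalisation. Condition (H) with $s=0$ and $t=2$ gives $c_02^m\le\Phi(2)\le2$. Hence $\sigma\ge2$ and $Y_0\le\sigma^2$.

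Let $k_0=16(\nu+1)$. The pairs

$$\theta_i=\frac{k_0}{k_0+i},\qquad\eta_i=\sigma\theta_i^{1/(m-1)}$$

are admissible. We show by induction that $Y_i\le(\nu+1)\sigma^2\theta_i^\nu$, which holds for $i=0$.

Write $j=k_0+i$. Then $\theta_i=(1-1/j)\theta_{i-1}$, and Bernoulli's inequality gives $\kappa_i=1-(\nu+1)/j\le(1-1/j)^{\nu+1}$. Hence

$$Y_i\le\Big(1-\frac1j\Big)(\nu+1)\sigma^2\theta_i^\nu+\frac{\nu+1}j\sigma^2\theta_i^\nu=(\nu+1)\sigma^2\theta_i^\nu.$$

Insert this in (12) and undo the scaling. The assertion follows with $C_m=(\nu+1)k_0^\nu$. ∎

### 4.4 Proof of Corollary 2

Theorem 1 applies with $\delta=\varepsilon/K\ge\Lambda\tau^\gamma$, so only the contraction statement remains. After normalisation, $\Phi'$ is $1$-Lipschitz and $\inf\Phi'>1$. Thus $L(e)=\Phi'(u+e)+1\ge\ell$ and $\rho\le3/2$. By (11), $|z_i|<3$, so $e_i\in I_3$ for all $i$.

We claim that $0\le L-a\le2$ on $I_3$. By Lemma 7(i), we need only prove $q:=L-2\le a$ when $|e|>2$. In that case $|\phi|\le3$ and $q\le3/2<|e|$. Integrating $\Phi'(u+s)\ge1+(q-|s-e|)_+$ between $0$ and $e$ gives $|\phi|\ge|e|+q^2/2$. Since $|e|\le3/a$, it follows that $a\ge1+aq^2/6$. If $q>a$, then $1-a+a^3/6<0$. But the minimum of this polynomial on $[0,\infty)$ is $1-2\sqrt2/3>0$. This proves the claim.

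We finish as in [1]. Testing (6) with $z_i=L_i\tilde e_i-(L_i-a(e_{i-1}))e_{i-1}$ gives

$$\ell\|\tilde e_i\|_h^2+\tau\|\nabla z_i\|^2\le2\|e_{i-1}\|_h\|\tilde e_i\|_h\le\frac\ell2\|\tilde e_i\|_h^2+\frac2\ell\|e_{i-1}\|_h^2.$$

Hence $\|e_i\|_h^2+\frac{2\tau}\ell\|\nabla z_i\|^2\le(2/\ell)^2\|e_{i-1}\|_h^2$. ∎

## 5. Sharpness

We return to the original variables.

**Proof of Theorem 3(b).** Let $\delta=c(\varepsilon/k)^{1/(m-1)}$, where $c=c(m)>0$ is chosen below. Take $0\le g\le\delta$ and $u^0=g$. The maximum principle gives $0\le u\le\delta$. Thus $\|u^0-u\|_\infty\le\delta$ and

$$U+2\delta\le\big(5c+(c^m+4c)^{1/m}\big)\varepsilon^{1/(m-1)}.$$

Choose $c$ so small that $c^{m-1}\le1/4$ and $\Phi'\le\varepsilon$ on $[0,U+2\delta]$. Then (H) holds, and Theorem 1 gives $u^i\le U$ and $L_i=2\varepsilon$ for all $i$.

Put $F=u^{i-1}-g-\Phi(u^{i-1})/(2\varepsilon)$. Then $w^i=2\varepsilon(\tilde u^i-g-F)$ and $\int(\tilde u^i-g)w^i=-\tau\|\nabla w^i\|^2\le0$, so $\|\tilde u^i-g\|\le\|F\|$. The map $s\mapsto s-\Phi(s)/(2\varepsilon)$ is $1$-Lipschitz on $[0,U]$. Therefore

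$$\|u^i-g\|\le\|\tilde u^i-g\|\le\|u^{i-1}-g\|+\frac{\|\Phi(g)\|}{2\varepsilon}.$$

After $k$ steps,

$$\|u^k-g\|\le\frac{k\delta^m}{2\varepsilon}|\Omega|^{1/2}\le\frac\delta8|\Omega|^{1/2}.$$

Now let $g_j=\delta\mathbf 1_{\{\sin(jx_1)>0\}}$, with solutions $u_{(j)}$. The functions $u_{(j)}^m$ are bounded in $H^1_0\cap L^\infty$, so a subsequence of $u_{(j)}$ converges strongly in $L^2$ to some $\bar u$. The functions $g_j-\delta/2$ have modulus $\delta/2$ and converge weakly to $0$. Along the subsequence,

$$\|g_j-u_{(j)}\|^2\to\frac{\delta^2}4|\Omega|+\Big\|\frac\delta2-\bar u\Big\|^2.$$

So some $g=g_j$ satisfies $\|g-u\|\ge\frac38\delta|\Omega|^{1/2}$. For this datum, $\|u^k-u\|\ge\frac14\delta|\Omega|^{1/2}$. ∎

**(A) does not imply (B).** Take $\Omega=(-2,2)$, $\Phi(s)=s^2$, $h=1$ and $\tau=1/4$. Define $w$ by $w(\pm2)=0$, $w''=2$ on $J=(-\frac14,\frac14)$, and $w''=-1$ elsewhere. Then $w>0$ in $\Omega$, and $w\ge w(0)=19/32$ on $J$.

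Put $u=\sqrt w$ and $u^0=g=u-w''/4$. Then $g\ge1/4$, and $\|u-g\|_\infty=1/2$ with $u-g=1/2$ on $J$. So (A) holds with $\Lambda\tau^\gamma=1/2$.

For $\varepsilon\ge2\|g\|_\infty$, the first step reads $w^1-\frac\varepsilon2(w^1)''=g^2$. Comparison gives $0\le w^1\le4\|g\|_\infty^2/\varepsilon$. For all large $\varepsilon$ we therefore have $w^1<g^2$, and hence $u^1<g$. So $u-u^1>1/2$ on $J$, which violates (B).

## 6. Proof of Theorem 5

First, we have the a posteriori bound

$$\|w^i-w\|_\infty\le r_i:=\|w^i-\Phi(u^i)\|_\infty.\tag{14}$$

Indeed, where $|z_i|>r_i$, the difference $\Phi(u^i)-\Phi(u)$ has the sign of $z_i$. So do $e_i$ and $\tilde e_i$. Lemma 6 with $S=z_i^2$, whose proof does not use (H), gives (14).

*The test never fails if $\varepsilon\ge4K\|u^0-u\|_\infty$.* Normalise with $\delta=\varepsilon/(4K)$. Then $\Phi'$ is $\frac14$-Lipschitz, and (5) reads $r_i\le8$. By Section 4.1, $|z_i|\le4$ and $e_{i-1}\in I_4$. Lemma 7(i) gives $|\phi(e_{i-1})|/L_i\le2$, so

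$$|u^i-u^{i-1}|\le|\tilde u^i-u^{i-1}|\le4.$$

Let $\bar a\ge0$ be the secant slope of $\Phi$ between $u^{i-1}$ and $u^i$. It differs from $\Phi'(u^{i-1})$ by at most $1/2$, so $0\le L_i-\bar a\le2$. There are two cases.

- Where $\tilde u^i\ge0$, we have $|w^i-\Phi(u^i)|=(L_i-\bar a)|u^i-u^{i-1}|\le8$.
- Where $\tilde u^i<0$, we have $\Phi(u^i)=0$ and $-4\le z_i\le w^i\le(\bar a-L_i)u^{i-1}\le0$.

Thus $r_i\le8$. This proves that the restarts terminate, with the stated bound on $\varepsilon$.

*The final run converges.* Normalise with $\delta=\varepsilon/K$, so that (H) holds and (5) reads $r_i\le2$. By (14), $|z_i|\le2$ and $|\phi(e_i)|\le4$ for all $i\ge1$. Proposition 8 therefore applies to the run started from $u^1$. ∎

## 7. Proof of Theorem 4

We use the following special case of the Hölder estimates of Porzio and Vespri [6] for the Dirichlet problem.

> Let $\Omega$, $\Phi$ and $u_0$ be as in Theorem 4, and let $F\in L^\infty(Q)$. Every bounded nonnegative weak solution of $\partial_t\hat u=\Delta\Phi(\hat u)+F$, with zero Dirichlet data and initial value $u_0$, is Hölder continuous on $\overline Q$. The exponent and the Hölder bound depend on $\hat u$ and $F$ only through bounds for their $L^\infty$ norms.

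We transfer this regularity to the time-discrete solution. Constants $C$ are independent of $n$ and $\tau$, and of the parameters $r$ and $k$ introduced below. Put $t_n=n\tau$.

**Step 1: a comparison solution.** Let $\lambda=f_M$, and let $G=(f(v_{n-1})+\lambda)u_n$ on $(t_{n-1},t_n]$. Then $0\le G\le2\lambda\breve u$. By the standard theory in $H^{-1}$ and the comparison principle [7, 8], the problem

$$\partial_t\hat u+\lambda\hat u=\Delta\hat w+G,\qquad\hat w=\Phi(\hat u)\in L^2(0,T;H^1_0),\qquad\hat u(0)=u_0,$$

has a solution with $0\le\hat u\le2\breve u$. By the quoted result, $\|\hat w\|_{C^\alpha(\overline Q)}\le C$ for some $\alpha\in(0,1)$ independent of $\tau$.

**Step 2: an $L^2$ estimate.** This is the classical $H^{-1}$ argument. Let $u_\tau,w_\tau$ equal $u_n,w_n$ on $(t_{n-1},t_n]$, and let $\bar u$ be the piecewise affine interpolant of the $u_n$.

Testing the two equations with $w_n$ and $\hat w$ bounds $\nabla w_\tau$ and $\nabla\hat w$ in $L^2(Q)$. By (1), $\partial_t\bar u$ is then bounded in $L^2(0,T;H^{-1})$. So $R=u_\tau-\bar u$ has norm at most $C\tau$ in that space.

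The difference $y=\bar u-\hat u$ satisfies $y(0)=0$ and

$$\partial_ty+\lambda(y+R)=\Delta(w_\tau-\hat w).$$

Taking the $H^{-1}$ inner product with $y=u_\tau-\hat u-R$ and integrating in time gives

$$\int_Q(u_\tau-\hat u)(w_\tau-\hat w)\le\int_QR\,(w_\tau-\hat w)+\frac\lambda4\int_0^T\|R\|_{H^{-1}}^2\le C\tau.$$

Since $\Phi$ is increasing and Lipschitz,

$$\|w_\tau-\hat w\|_{L^2(Q)}^2\le C\tau.\tag{15}$$

**Step 3: an energy inequality on level sets.** Extend $\hat w$ by zero outside $\Omega$, and constantly in time outside $[0,T]$. Mollify it in $(x,t)$ at a scale $r\in[\tau,1]$. The result $W$ satisfies $0\le W\le C$ and $|\partial_tW|+|\Delta W|\le Cr^{-2}$. Put $W_n=W(\cdot,t_n)$. For $k_0=C_1r^\alpha$ with a suitable constant $C_1>0$,

$$|W_n-\hat w(\cdot,t)|\le k_0/2\quad\text{whenever }|t-t_n|\le\tau.\tag{16}$$

Fix a sign $\pm$. For $k\ge k_0$ put

$$\psi_n=\big(\pm(w_n-W_n)-k\big)_+,\qquad V(k)=\tau\sum_{n=1}^N|\{\psi_n>0\}|.$$

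Then $\psi_n\le C$. By (16), $\psi_0=0$ and $\psi_n\in H^1_0$. For the signs $+$ and $-$ respectively, define

$$H(s,\xi)=\int_0^s(\Phi(t)-\xi-k)_+\,dt,\qquad H(s,\xi)=\int_s^\infty(\xi-\Phi(t)-k)_+\,dt.$$

In both cases $H$ is nonnegative and convex in $s$. It is Lipschitz in $\xi$ on bounded sets, uniformly in $k$, and $\partial_sH(u_n,W_n)=\pm\psi_n$. The function $H_n=H(u_n,W_n)$ vanishes where $\psi_n=0$, and a change of variables gives $H_n\ge\psi_n^2/(2\sup\Phi')$.

It follows that

$$\pm\psi_n(u_n-u_{n-1})\ge H_n-H_{n-1}-C\tau r^{-2}\mathbf 1_{\{\psi_n>0\}}.$$

Where $\psi_n>0$, this follows from convexity and $|W_n-W_{n-1}|\le C\tau r^{-2}$. Elsewhere it says $0\ge-H_{n-1}$.

Testing (1) with $\pm\psi_n$ gives

$$\pm\int\psi_n(u_n-u_{n-1})+\tau\|\nabla\psi_n\|^2=\pm\tau\int\big(\Delta W_n+f(v_{n-1})u_n\big)\psi_n\le C\tau r^{-2}|\{\psi_n>0\}|.$$

Summing in $n$, we obtain

$$\max_n\|\psi_n\|^2+\tau\sum_n\|\nabla\psi_n\|^2\le Cr^{-2}V(k).\tag{17}$$

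**Step 4: De Giorgi–Stampacchia iteration.** Let $p=2+4/d$. On $H^1_0$ we have the Gagliardo–Nirenberg inequality $\|\psi\|_{L^p}^p\le C\|\nabla\psi\|^2\|\psi\|^{4/d}$. With (17), it gives

$$(l-k)^pV(l)\le Cr^{-p}V(k)^{1+2/d}\qquad(l>k\ge k_0).$$

Stampacchia's lemma [9, Chapter II, Lemma B.1] states the following. If $V\ge0$ is nonincreasing and $(l-k)^pV(l)\le AV(k)^{1+\vartheta}$ for $l>k\ge k_0$, with $\vartheta>0$, then $V(k_0+D)=0$ for $D^p=2^{p(1+\vartheta)/\vartheta}AV(k_0)^\vartheta$. In our case,

$$D\le Cr^{-1}V(k_0)^{1/(d+2)}.$$

By (15), (16) and Chebyshev's inequality, $V(k_0)\le C\tau r^{-2\alpha}$. Choose

$$r=\tau^{1/\beta},\qquad\beta=(1+\alpha)(d+2)+2\alpha.$$

Then $\tau\le r\le1$ and $D\le Cr^\alpha$. Using both signs, we get $\|w_n-W_n\|_\infty\le Cr^\alpha$ for $0\le n\le N$. By (16),

$$\|w_n-w_{n-1}\|_\infty\le C\tau^{\alpha/\beta}.$$

The lower bound on $\Phi'$ gives $\Phi(t)-\Phi(s)\ge c_0(t-s)^m$ on each bounded interval. The estimate of Theorem 4 follows with $\gamma_0=\alpha/(m\beta)$. The remaining assertions follow by taking $\delta=\Lambda\tau^{\gamma_0}$ in Theorems 1 and 3(a). ∎

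## 8. Space discretisation and scope

Theorems 1, 3(a) and 5 and Corollary 2 hold with the same constants for monotone space discretisations. By this we mean a positive diagonal mass matrix and a symmetric positive definite stiffness matrix $A$ with nonpositive off-diagonal entries and nonnegative row sums. Examples are two-point flux finite volumes and mass-lumped linear elements on non-obtuse meshes.

Indeed, for such matrices $2z_j(Az)_j\ge(A(z^2))_j$, and $\chi^{\mathsf T}AS\ge\chi^{\mathsf T}A\chi$ for $\chi=(S-c)_+$ with $c\ge0$. These two inequalities prove Lemma 6. The other arguments are unchanged, with $z^{\mathsf T}Az$ in place of $\|\nabla z\|^2$.

The proofs do not cover non-monotone discretisations, such as the mixed elements used in the experiments of [1], or the double-splitting scheme of [3]. The exponent $\gamma_0$ is not claimed to be optimal. For arbitrary data and arbitrarily small $\varepsilon$, convergence is proved only with the doubling rule of Theorem 5.

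## References

1. R. K. H. Smeets, K. Mitra, I. S. Pop, S. Sonner, *Robust time-discretisation and linearisation schemes for singular and degenerate evolution systems modelling biofilm growth*, IMA J. Numer. Anal. (2025); arXiv:2404.00391. Theorem numbers refer to the arXiv version.
2. K. Mitra, I. S. Pop, *A modified L-scheme to solve nonlinear diffusion problems*, Comput. Math. Appl. 77 (2019), 1722–1738.
3. A. Javed, K. Mitra, I. S. Pop, *Robust, fast, and adaptive splitting schemes for nonlinear doubly-degenerate diffusion equations*, arXiv:2508.07420 (2025).
4. A. Javed, K. Mitra, I. S. Pop, *An adaptive, space-time discretized linear iterative scheme for doubly-degenerate parabolic problems*, arXiv:2607.05714 (2026).
5. C. Cancès, J. Droniou, C. Guichard, G. Manzini, M. Bastidas Olivares, I. S. Pop, *Error estimates for the gradient discretisation method on degenerate parabolic equations of porous medium type*, in Polyhedral Methods in Geosciences, Springer, 2021.
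6. M. M. Porzio, V. Vespri, *Hölder estimates for local solutions of some doubly nonlinear degenerate parabolic equations*, J. Differential Equations 103 (1993), 146–178.
7. H. Brezis, *Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations*, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101–156.
8. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
9. D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.
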